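\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\ADM}{\mathsf{ADM}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\Nb}{\overline{N}}

\begin{document}

\title[Diffusion Without Weak Dependence]{Inference on Diffusion Over a Large Network Without Weak Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A diffusion that runs for long can make everyone's outcome depend on everyone else's, and the network that carries it is seldom observed. Existing inference on the Average Diffusion at the Margin excludes this case by assuming a sparse causal graph. This paper shows that when spillovers are nonnegative, lower confidence bounds need no such assumption. The Gaussian bound that treats a proxy network as if it were the causal graph is asymptotically valid, even when the estimator obeys no law of large numbers. It suffices that $d=o(\log(1/h))$, where $d$ is the maximum degree of the proxy and $h$ is a Herfindahl index of the individual influences that the proxy misses. No informative procedure can relax this condition. The restriction on $h$ can be removed by conditioning on the actions of a few people, and it is not needed for simple contagion started by a small fraction of seeds.
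\end{abstract}

\maketitle

\section{Introduction}

A firm that gives away a product, or an agency that trains a few farmers, would like to know how many further adoptions one more initial adopter brings. He and Song (2024) named this quantity the Average Diffusion at the Margin (ADM) and showed how to measure it from two snapshots of one network. Song (2022) studied how omitted covariates distort the measurement.

Both papers assume that the \emph{causal graph}, which joins each person to everyone whose initial action can reach her, is sparse. In Song (2022) its degrees are at most a power of $\log n$, where $n$ is the size of the population. This confines the analysis to diffusions that travel a short way. In a small-world network a person can be reached from most of the population within a few steps. A threshold diffusion may also tip, so that its aggregate outcome stays random however large $n$ is. Moreover, the researcher usually has only a proxy for the contact network, and does not know which outcomes are dependent.

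When spillovers are nonnegative, the effect measured along any proxy network is a lower bound for the ADM (He and Song, 2024). The obstacle is inference. The standard error computed from the proxy may be far too small, and the estimator may be neither asymptotically normal nor consistent.

This paper shows that none of these failures invalidates the lower confidence bound. Let $\Lambda\ge0$ be the part of the ADM that the proxy misses, and let $R$ be the part of the estimation error that comes from dependence outside the proxy. Our main inequality says that
\[
\E|R|\le \frac{Cd}{\log(1/h)}\,\Lambda+\text{negligible terms},
\]
where $d$ is the maximum degree of the proxy and $h$ measures how much of the missed influence is concentrated in a few hands. Thus \emph{the noise created by neglected dependence is of smaller order than the downward bias that comes with it}. The intuition is as follows. To mislead the estimator, some event outside the observed neighborhoods must move many outcomes at once. By the theorem of Kahn, Kalai and Linial (1988), an uncertain event that no individual controls has, on average, logarithmically many pivotal people. Each of them adds to the ADM.

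We obtain four results from this idea. First, the usual one-sided Gaussian bound, with estimated propensity scores, is asymptotically valid if $d=o(\log(1/h))$ (Theorem \ref{thm:valid}). The contact network and the duration of the diffusion are otherwise unrestricted. Second, nothing needs to be assumed about $h$ if the ADM is defined conditional on the initial actions of a few influential people, whom the researcher need not identify (Theorem \ref{thm:hubs}). Third, for simple contagion the bound is valid, again with no condition on $h$, when the seeds are a vanishing fraction of the population (Theorem \ref{thm:few}). Both earlier papers leave this case aside. Fourth, the conditions are sharp for all procedures, and no informative upper confidence bound exists in the same generality (Theorem \ref{thm:sharp}).

The ADM is the average indirect effect of Hu, Li and Wager (2022), and our results apply to experiments with interference in general. The limit theory in that literature restricts dependence in one of several ways. It bounds the number of interfering pairs (S\"avje, Aronow and Hudgens, 2021). It requires dependence to decay fast relative to the growth of neighborhoods (Kojevnikov, Marmer and Song, 2021; Leung, 2022). It bounds sums of covariances (Chandrasekhar, Jackson, McCormick and Thiyageswaran, 2023), or it assumes a graph limit (Li and Wager, 2022; Park and Wager, 2026). S\"avje (2024) and Park and Yang (2026) study estimands under misspecified exposure mappings. The work closest in spirit is Choi (2017), who uses monotonicity alone to bound the effect of a treatment relative to treating nobody. He compares each observed outcome with one fixed potential outcome, a comparison that is not available for a marginal effect. Choi (2023) bounds from below the number of people affected by others.

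Our main tool is an $L^1$ form of the influence inequalities of Kahn, Kalai and Linial (1988) and Talagrand (1994), proved by the degree-splitting argument of Friedgut (1998). See Cordero-Erausquin and Eskenazis (2020) and Young and Pfister (2024) for related inequalities. The counterexamples use the tribes function of Ben-Or and Linial (1990). To our knowledge, the use of these ideas to justify confidence bounds is new.

Section 2 sets up the model and decomposes the ADM. Section 3 gives the confidence bound and its asymptotic theory. Section 4 shows that the conditions are sharp, and Section 5 concludes. All proofs are in the appendix.

\section{Diffusion Over a Network and a Decomposition of the ADM}

\subsection{Diffusion Over a Contact Network}

Each person in $N=\{1,\dots,n\}$ can switch from state 0 to state 1 at most once. Let $Z_j$ indicate that person $j$ switches at time 0, in which case we call her a \emph{seed}. At each later time, a person $i$ who has not yet switched decides whether to do so. Her decision is an arbitrary function of her unobserved heterogeneity $U_i$ and of the past switches of her neighbors in a contact network. Let $Y_i$ be her state at a time $t_1\le\infty$. Solving the recursion gives
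\[
Y_i=y_i(Z,U),\qquad Z=(Z_j)_{j\in N},\quad U=(U_j)_{j\in N}.
\]
We use only this reduced form, and we allow $y_i$ to take any value in $[0,1]$.

All probabilities are conditional on a $\sigma$-field $\mathcal F$ that contains the networks, the covariates and any common shocks. We treat these as nonrandom and let them vary arbitrarily with $n$. For a function $g$ of $(Z,U)$, let $D_jg$ be its value at $z_j=1$ minus its value at $z_j=0$, with the other arguments unchanged. The parameter of interest is
\[
\ADM=\frac1n\sum_{j\in N}\sum_{i\ne j}\E[D_jY_i].
\]

\begin{assumption}\label{a:ind}
$Z_1,\dots,Z_n,U_1,\dots,U_n$ are independent, and $\mu_j=\E[Z_j]\in(0,1)$.
\end{assumption}

\begin{assumption}\label{a:mon}
For all $i\ne j$, (i) $y_i$ is nondecreasing in $z_j$, and (ii) $y_i$ does not depend on $u_j$ when $z_j=1$.
\end{assumption}

Assumption \ref{a:ind} is the unconfoundedness of the initial actions. Assumption \ref{a:mon}(i) says that spillovers are nonnegative. Part (ii) is automatic in the model above, because a seed makes no further decision.

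One may instead place $U$ in $\mathcal F$, as in design-based inference. Then the $U_j$'s may be arbitrarily dependent, part (ii) is vacuous, and the ADM is conditional on $U$. We call this the case of \emph{fixed heterogeneity}.

\subsection{The Researcher's Observation}

The researcher observes $Z$, $Y$, covariates $X_j$, and a directed graph in which person $i$ has in-neighborhood $N(i)\subset N\setminus\{i\}$. Write $\Nb(i)=N(i)\cup\{i\}$, and let $d\ge1$ be the maximum of the in-degrees and out-degrees. We assume no relation between this graph and the contact network. In particular, the researcher may delete links to make $d$ small.

Define
\[
\psi_j=\frac{Z_j}{\mu_j}-\frac{1-Z_j}{1-\mu_j},\qquad
w_i=\sum_{j\in N(i)}\psi_j,\qquad
\sC=\frac1n\sum_{i\in N}\E[w_iY_i].
\]
The quantity $\sC$ is the spatio-temporal dependence measure of He and Song (2024). The influence of person $j$ that the observed graph misses, and its mean given $U$, are
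\[
\lambda_j^*=\frac1n\sum_{i:\,j\notin\Nb(i)}D_jY_i,\qquad \lambda_j=\E[\lambda_j^*\mid U].
\]
Since $\E[\psi_jY_i]=\E[D_jY_i]$, we have the decomposition
\begin{equation}\label{decomp}
\ADM=\sC+\Lambda,\qquad \Lambda=\sum_{j\in N}\E[\lambda_j]\ge0 .
\end{equation}
We call $\Lambda$ the \emph{missed diffusion}. It is zero if the observed graph contains the causal graph. In general it may tend to zero, stay bounded or diverge.

\subsection{The Concentration of Influence}

Let $\Lambda_+=\Lambda+n^{-1/2}$, and define
\[
h=\max\Big\{\frac{\sum_j\E[\lambda_j^2]}{\Lambda_+^2},\ n^{-1/2}\Big\}.
\]
This is a Herfindahl index of the missed influences, in which influence below the sampling error is discounted. Let $h^*\ge h$ be the same index with $\lambda_j^*$ in place of $\lambda_j$.

If no person has missed influence $n\lambda_j$ above $n^{1/2-\epsilon}$, where $0<\epsilon\le1/2$, then $h\le n^{-\epsilon}$. This concerns only one person's influence averaged over the initial actions of the others. It does not prevent a person from occasionally changing everyone's outcome. Here are two examples with fixed heterogeneity.

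\emph{Viral spread.} As in Sadler (2020), suppose that some people are potential adopters, who switch as soon as a neighbor in an undirected contact network has switched. Let $t_1=\infty$ and $\mu_j\ge c$. Person $j$ can affect only the clusters of potential adopters that contain her or are adjacent to her. She affects a cluster of size $s$ only if it has no other seed, so it contributes at most $s(1-c)^{s-1}\le1/c$ to $n\lambda_j$. Hence $h=O(n^{-\epsilon})$ on \emph{every} contact network with degrees at most $n^{1/2-\epsilon}$, however strongly supercritical the diffusion is.

\emph{Tipping.} Let the observed graph be a cycle with $N(i)=\{i+1\}$, and let $\mu_j=1/2$. Suppose that a non-seed $i$ switches if $i+1$ is a seed and seeds form a majority of the population. By symmetry $h=n^{-1/2}$. Yet $n^{-1}\sum_iw_iY_i$ converges in distribution to a variable that equals $0$ or $1/2$ with equal probability.

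\section{Inference on the ADM}

\subsection{Estimation and a Lower Confidence Bound}

\begin{assumption}\label{a:prop}
For a constant $c>0$, $c\le\mu_j\le1-c$ for all $j$. Either the $\mu_j$'s are known, or $\mu_j=F(X_j^\top\gamma_0)$ and the following conditions hold. The vectors $X_j$ and $\gamma_0$ are bounded and of fixed dimension. The known function $F:\mathbf R\to(0,1)$ is three times continuously differentiable, and $\log F$ and $\log(1-F)$ are concave. The eigenvalues of
\[
J=\frac1n\sum_{j}\frac{F'(X_j^\top\gamma_0)^2X_jX_j^\top}{\mu_j(1-\mu_j)}
\]
are at least $c$.
\end{assumption}

Let $\dot\psi_j$ be the gradient of $\psi_j$ with respect to $\gamma$ at $\gamma_0$, and put
\[
\phi_j=J^{-1}F'(X_j^\top\gamma_0)X_j\psi_j,\qquad
\kappa=\frac1n\sum_iY_i\sum_{j\in N(i)}\dot\psi_j,\qquad
q_i=w_iY_i+\kappa^\top\phi_i .
\]
If the $\mu_j$'s are known, set $\kappa$ and $\phi_j$ to zero. A hat indicates that $\gamma_0$ is replaced by its maximum likelihood estimator $\hat\gamma$. The estimator of $\sC$ is $\hat\sC=n^{-1}\sum_i\hat w_iY_i$.

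Let $K$ be the matrix with entries $1\{\Nb(i)\cap\Nb(i')\ne\varnothing\}$. Following Gao and Ding (2023), let $K_+$ be $K$ with its negative eigenvalues set to zero. Let $\Pi$ be the orthogonal projection on the constant vector and, if desired, on the covariates. Define
\[
B=(I-\Pi)K_+(I-\Pi),\qquad \hat\sigma^2=\frac1n\,\hat q^\top B\hat q .
\]
For $\alpha\in(0,1/2)$, the lower confidence bound is
\begin{equation}\label{bound}
\sL=\hat\sC-\frac{z_{1-\alpha}\max\{\hat\sigma,\eta\}}{\sqrt n},
\end{equation}
where $z_{1-\alpha}$ is the standard normal quantile. The constant $\eta>0$ may be arbitrarily small. It takes the place of a nondegeneracy assumption.

This is the bound that one would report if the observed graph were known to contain the causal graph. It makes no allowance for any other dependence.

\subsection{Asymptotic Theory}

Let $\tilde Y_i=\E[Y_i\mid (Z_j,U_j)_{j\in\Nb(i)}]$, and define
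\[
e_i=Y_i-\tilde Y_i,\qquad R=\frac1n\sum_{i\in N}w_ie_i .
\]
The variables $w_i\tilde Y_i$ have the dependence structure that the researcher assumes. The remainder $R$ has mean zero and carries the neglected dependence. Our first result holds in finite samples.

\begin{theorem}\label{thm:noise}
Suppose that Assumptions \ref{a:ind} and \ref{a:mon} hold, $c\le\mu_j\le1-c$ for all $j$, and $h\le1/2$. Then, for a constant $C$ that depends only on $c$,
\[
\E|R|\le\frac{Cd\,\Lambda}{\log(1/h)}+Cd^4h^{1/4}\Lambda_+ .
\]
Furthermore, $\E[R^2]\le Cd^4h^*\Lambda_+^2$.
\end{theorem}

An elementary argument gives a bound of order $\Lambda$, which is not enough for inference. The logarithm makes the noise negligible relative to the bias, and leads to the main result.

\begin{theorem}\label{thm:valid}
Suppose that Assumptions \ref{a:ind}, \ref{a:mon} and \ref{a:prop} hold.

(i) If $h\to0$, then for a constant $C$ that depends only on $c$,
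\[
P\{\ADM<\sL\}\le\alpha+\frac{Cd}{\log(1/h)}+o(1).
\]
In particular, $\liminf_nP\{\ADM\ge\sL\}\ge1-\alpha$ if $d=o(\log(1/h))$.

(ii) The last conclusion also holds if $d=n^{o(1)}$ and $d^4h^*\to0$.
\end{theorem}

The theorem applies to every sequence of diffusions, so it holds uniformly over any class that satisfies the conditions uniformly. Part (i) covers both examples of Section 2.3, and allows $d=o(\log n)$ whenever $h$ is polynomially small. Part (ii) contains the case in which the causal and observed graphs both have polylogarithmic degrees.

The bound is informative. When $d=o(\log(1/h))$, the proof gives $\sL=\sC+o_P(\Lambda)+O_P(d^2/\sqrt n)$. To first order, it gives up only the missed diffusion itself.

The proofs of Theorems \ref{thm:noise} and \ref{thm:valid} do not use $i\notin N(i)$, provided that the target is written as $\sC+\Lambda$. Take $N(i)=\{i\}$ and $X_j=1$. Then $\hat\sC$ is the difference in means, and $\hat\sigma^2/n$ is Neyman's variance estimator without the degrees-of-freedom correction. The target is the derivative of the mean outcome with respect to the treatment probability. Thus, \emph{if spillovers are nonnegative and $h\to0$, the textbook lower confidence bound that ignores interference is valid for the marginal effect of expanding a treatment.}

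\subsection{Dominant Individuals}

If a few people are dominant, their initial actions act as common shocks, and it is natural to condition on them. Consider a rule that inspects initial actions one at a time, choosing each person in light of the actions seen so far. Let $\mathcal G$ be the $\sigma$-field generated by what it sees, and let
\[
\ADM_{\mathcal G}=\frac1n\sum_j\sum_{i\ne j}\E[D_jY_i\mid\mathcal G].
\]

\begin{theorem}\label{thm:hubs}
Suppose that heterogeneity is fixed and that Assumptions \ref{a:ind}, \ref{a:mon} and \ref{a:prop} hold. Let $k_n\le n^{1/3}$ be integers such that $k_n/\log n\to\infty$ and $d=o(\log(k_n/\log n))$. Then there is a rule that inspects at most $k_n$ people such that
\[
\liminf_{n\to\infty}P\{\ADM_{\mathcal G}\ge\sL\}\ge1-\alpha .
\]
\end{theorem}

Monotonicity is now the only restriction on the diffusion. For bounded $d$, conditioning on $\log^2n$ people is enough. The rule repeatedly inspects the person with the largest remaining missed influence, as in top-down constructions of decision trees (e.g., Blanc, Lange and Tan, 2020). It depends on the unknown diffusion, but it is not needed to compute $\sL$.

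\subsection{A Small Fraction of Seeds}

We say that the diffusion is \emph{submodular} if $D_jD_kY_i\le0$ for all $i$ and all $j\ne k$. This holds for simple contagion, in which $Y_i=1$ if and only if some set of people determined by $\mathcal F$ contains a seed. Examples are the viral spread of Section 2.3 and the independent cascade model given its transmission outcomes (Kempe, Kleinberg and Tardos, 2003), at any horizon.

\begin{theorem}\label{thm:few}
Suppose that heterogeneity is fixed, Assumptions \ref{a:ind} and \ref{a:mon} hold, and the diffusion is submodular. Suppose that the $\mu_j$'s are known and $cp\le\mu_j\le p\le1/2$, where $c>0$ is a constant, $np\to\infty$ and $d=(np)^{o(1)}$. Replace $\eta$ by $\eta/\sqrt p$ in (\ref{bound}). Then
\[
P\{\ADM<\sL\}\le\alpha+4dp+o(1).
\]
\end{theorem}

The bound is therefore valid when the expected number of seeds among one's observed neighbors tends to zero. There is no condition on $h$, and for bounded $d$ the number of seeds may diverge arbitrarily slowly.

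\section{Sharpness of the Conditions}

Below, a \emph{statistic} is any function of $Z$, $Y$ and the observed graph. All diffusions have fixed heterogeneity and known $\mu_j$, and satisfy Assumptions \ref{a:ind} and \ref{a:mon}.

\begin{theorem}\label{thm:sharp}
(i) Let $\mu_j=1/2$, let $d_n\ge1$ be integers, and let $n^{-1/2}\le h_n\le1/2$. For large $n$ there are an observed graph with $d\le d_n$ and two diffusions $P_0$ and $P_1$ with the following properties. Under $P_0$, $\Lambda=0$ and $\ADM_0\ge n^{-1/4}/5$. Under $P_1$, $h\le h_n$. Every statistic $\sL'$ such that $P_0\{\sL'>\ADM_0/2\}\to1$ satisfies
\[
P_1\{\ADM_1<\sL'\}\ge c_0\min\Big\{1,\frac{d_n}{\log(1/h_n)}\Big\}-o(1),
\]
where $c_0>0$ is an absolute constant.

(ii) Let $\mu_j=p\to0$ with $np\to\infty$. Then there is such a pair with $d=1$, with $\Lambda=0$ and $\ADM_0\to1/4$ under $P_0$, with $h\to0$ under $P_1$, and with $1/5-o(1)$ on the right-hand side.

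(iii) Let $\mu_j=1/2$ and $d\le n/2$. For large $n$ there is a diffusion with $h=n^{-1/2}$ and $\ADM\ge c_0\sqrt n$ which, with probability at least $1/2$, produces the same data as no diffusion.
\end{theorem}

The requirement on $\sL'$ in (i) is weak. It asks only that the bound detect half of an effect that is far above the sampling error, in a correctly specified model. Our bound $\sL$ meets it. Hence, if $d/\log(1/h)$ does not vanish, no such bound is valid at all levels $\alpha$. Part (ii) shows that submodularity in Theorem \ref{thm:few} cannot be replaced by $h\to0$. Part (iii) shows that a valid upper bound must be of order $\sqrt n$, with probability at least $1/2-\alpha-o(1)$, even when there is no diffusion.

\section{Conclusion}

This paper shows that nonnegative spillovers can take the place of weak dependence in one-sided inference on diffusion. Any dependence that the observed network overlooks is itself diffusion, and it raises the ADM by more than it disturbs the estimator.

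The result has limits. It is one-sided, and the worst-case guarantee improves only at a logarithmic rate. By Theorem \ref{thm:sharp}, neither feature can be avoided without further assumptions. We also maintain that the initial actions are independent and unconfounded. It remains open whether a similar principle holds when the initial actions are themselves the result of earlier diffusion.

\section{Appendix: Mathematical Proofs}

Throughout, $C$ denotes a constant that depends only on the constants in the assumptions. We call $k$ \emph{far} from $i$ if $k\notin\Nb(i)$, and write
\[
\theta_i=\sum_{k\notin\Nb(i)}\E[D_kY_i],\qquad\text{so that}\qquad \frac1n\sum_i\theta_i=\Lambda .
\]

\begin{lemma}\label{l:kkl}
Let $c\le\mu_j\le1-c$ and $\beta=3/\sqrt c$. For every real function $f$ of $Z$, every $\varepsilon>0$ and every integer $m\ge1$,
\[
\E|f-\E f|\le4\varepsilon+\frac2m\sum_k\E\min\Big\{|D_kf|,\frac{(D_kf)^2}{\varepsilon}\Big\}
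+\frac{2\beta^m}{\sqrt\varepsilon}\sum_k(\E|D_kf|)^{3/2}.
\]
\end{lemma}

\noindent\textbf{Proof:} Let $\sigma_k^2=\mu_k(1-\mu_k)\le1/4$ and $\chi_S=\prod_{k\in S}(Z_k-\mu_k)/\sigma_k$. The $\chi_S$'s form an orthonormal basis. If $g=\sum_Sg_S\chi_S$, then $\sigma_kD_kg=\sum_{S\ni k}g_S\chi_{S\setminus\{k\}}$.

By hypercontractivity (O'Donnell, 2014, Theorem 10.21), every polynomial $Q$ in $Z$ of degree at most $m$ satisfies $\|Q\|_4^2\le\beta^m\|Q\|_2^2$. Let $Q$ be the part of degree at most $m$ of a function $u$ with $|u|\le1$. Then $\|Q\|_2^2=\E[Qu]\le\|Q\|_4\|u\|_{4/3}$, and hence
\[
\|Q\|_2^2\le\beta^m\|u\|_{4/3}^2\le\beta^m(\E|u|)^{3/2}.
\]
Let $g$ take values in $[0,1]$, and split $\Var(g)=\sum_{S\ne\varnothing}g_S^2$ at $|S|=m$. For the high degrees use $\sum_S|S|g_S^2=\sum_k\sigma_k^2\E(D_kg)^2$. For the low degrees use the last display with $u=D_kg$. This gives
\begin{equation}\label{var}
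\Var(g)\le\frac1{4m}\sum_k\E(D_kg)^2+\frac{\beta^m}4\sum_k(\E|D_kg|)^{3/2}.
\end{equation}

We may assume that $0$ is a median of $f$. For $t=0,1,\dots$, let $g_t=\min\{(f/\varepsilon-t)_+,1\}$, so that $f_+=\varepsilon\sum_tg_t$. Since $P\{g_t=0\}\ge1/2$, the Cauchy--Schwarz inequality gives $\Var(g_t)\ge\E[g_t^2]/2$. Also $g_t^2\ge g_{t+1}$. Therefore
\[
\E f_+\le\varepsilon+2\varepsilon\sum_t\Var(g_t).
\]
The differences $D_kg_t$, $t\ge0$, have a common sign, so $\sum_t|D_kg_t|\le|D_kf|/\varepsilon$. As each is at most one in absolute value,
\[
\sum_t(D_kg_t)^2\le\min\Big\{\frac{|D_kf|}\varepsilon,\frac{(D_kf)^2}{\varepsilon^2}\Big\},\qquad
\sum_t(\E|D_kg_t|)^{3/2}\le\Big(\frac{\E|D_kf|}\varepsilon\Big)^{3/2}.
\]
Summing (\ref{var}) over $t$ bounds $\E f_+$ by one quarter of the right-hand side of the lemma. The same bound holds for $\E f_-$, and $\E|f-\E f|\le2\E|f|$. $\blacksquare$

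\begin{lemma}\label{l:local}
$\E[e_i^2]\le\E|e_i|\le2\theta_i$.
\end{lemma}

\noindent\textbf{Proof:} Let $k\ne i$, and let a prime indicate that $U_k$, or the pair $(Z_k,U_k)$, is replaced by an independent copy. By Assumption \ref{a:mon}(ii), $Y_i$ and $Y_i'$ take the same value when $z_k$ is set to 1. They differ from this value by at most $D_kY_i$ and $(D_kY_i)'$, respectively. Hence
\begin{equation}\label{top}
|Y_i-Y_i'|\le D_kY_i+(D_kY_i)'.
\end{equation}
Resampling the far pairs one at a time and using Jensen's inequality gives $\E|e_i|\le2\theta_i$. Finally, $|e_i|\le1$. $\blacksquare$\medskip

\noindent\textbf{Proof of Theorem \ref{thm:noise}:} We have $\E R=0$, because $w_i$ is a function of the variables on which $\tilde Y_i$ conditions. Neither $w_i$ nor $\tilde Y_i$ depends on far coordinates, so $D_kR=a_k+b_k$, where
\[
a_k=\frac1n\sum_{i:\,k\notin\Nb(i)}w_iD_kY_i,\qquad b_k=\frac1n\sum_{i:\,k\in\Nb(i)}D_k(w_ie_i).
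\]
Since $|w_i|\le d/c$, we have $|a_k|\le(d/c)\lambda_k^*$. The sum in $b_k$ has at most $d+1$ terms, and each $i$ appears in at most $d+1$ of these sums. For any $g$, $\E|D_kg|\le\E|g|/c$ and $\E(D_kg)^2\le2\E[g^2]/c$. Lemma \ref{l:local} therefore gives
\begin{equation}\label{bk}
\sum_k\E|b_k|\le Cd^2\Lambda,\qquad \sum_k\E[b_k^2]\le Cd^4\frac\Lambda n\le Cd^4h\Lambda_+^2 .
\end{equation}
The last step uses $n^{-1/2}\le h$ and $n^{-1/2}\le\Lambda_+$.

Let $I_k=\E[|D_kR|\mid U]$. Then $\sum_k\E I_k\le Cd^2\Lambda$. Since $I_k\le(d/c)\lambda_k+\E[|b_k|\mid U]$, we also have $\sum_k\E[I_k^2]\le Cd^4h\Lambda_+^2$. By the Cauchy--Schwarz inequality,
\[
\sum_k\E[I_k^{3/2}]\le Cd^3h^{1/2}\Lambda_+^{3/2}.
\]
By considering which of $|a_k|$ and $|b_k|$ is larger, we see that
\[
\min\{|D_kR|,(D_kR)^2/\varepsilon\}\le2|a_k|+4b_k^2/\varepsilon .
\]
Apply Lemma \ref{l:kkl} conditional on $U$, with $\varepsilon=h^{1/3}\Lambda_+$ and $m=\lceil\log(1/h)/(12\log\beta)\rceil$. Then $\beta^m\le\beta h^{-1/12}$. Taking expectations,
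\[
\E\big|R-\E[R\mid U]\big|\le4h^{1/3}\Lambda_++\frac{Cd\Lambda}{\log(1/h)}+Cd^4h^{2/3}\Lambda_++Cd^3h^{1/4}\Lambda_+ .
\]

It remains to bound $\E[R\mid U]$. Replace $U_k$ by an independent copy. By (\ref{top}), the terms with $k\notin\Nb(i)$ change $\E[R\mid U]$ by at most $(d/c)(\lambda_k+\lambda_k')$. As in (\ref{bk}), the changes due to the other terms have second moments that sum over $k$ to at most $Cd^4\Lambda/n$. By the Efron--Stein inequality,
\[
\Var(\E[R\mid U])\le Cd^4h\Lambda_+^2 .
\]
This proves the first claim. The second follows from the last display and
\[
\E\Var(R\mid U)\le\sum_k\E(D_kR)^2\le Cd^4h^*\Lambda_+^2. \qquad\blacksquare
\]

For a vector $v\in\mathbf R^n$, let $\bar v$ be the average of its entries and let $\sigma(v)=(v^\top Bv/n)^{1/2}$. The row sums of $K$ are at most $(d+1)^2$, so $\|B\|\le\|K\|\le(d+1)^2$. Since $B$ is positive semidefinite,
\begin{equation}\label{lip}
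|\sigma(v)-\sigma(v')|\le(d+1)\|v-v'\|/\sqrt n .
\end{equation}
Set $p=1$ under Assumption \ref{a:prop}, and let $p$ be as given in the setting of Theorem \ref{thm:few}. Define
\[
\sL^\circ=\bar q-z_{1-\alpha}\max\{\sigma(q),\eta/\sqrt p\}/\sqrt n .
\]
If the $\mu_j$'s are known, then $\sL=\sL^\circ$.

\begin{lemma}\label{l:mle}
Under Assumptions \ref{a:ind} and \ref{a:prop}, $\sL-\sL^\circ=O_P(d^2/n)$.
\end{lemma}

\noindent\textbf{Proof:} The average log-likelihood is concave, and its first three derivatives are bounded on a fixed ball around $\gamma_0$. At $\gamma_0$ its gradient is $J\bar\phi=O_P(n^{-1/2})$ and its Hessian is $-J+O_P(n^{-1/2})$. Hence $\hat\gamma$ exists with probability tending to one, and $\hat\gamma-\gamma_0=\bar\phi+O_P(1/n)$. As $0\le Y_i\le1$ and $\|\kappa\|\le Cd$, Taylor expansion gives $\hat\sC=\bar q+O_P(d/n)$ and $\max_i|\hat q_i-q_i|=O_P(d/\sqrt n)$. Now use (\ref{lip}). $\blacksquare$

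\begin{lemma}\label{l:main}
Suppose that Assumptions \ref{a:ind} and \ref{a:mon} hold, and that the $\mu_j$'s are as in Assumption \ref{a:prop} or Theorem \ref{thm:few}. Let $\nu=np\to\infty$ and $d=\nu^{o(1)}$. Suppose that
\begin{equation}\label{hyp}
\frac pn\sum_i\E[w_i^2e_i^2]\le Cd^2\Lambda,\qquad \E|R|\le\omega_n\Lambda+o(\nu^{-1/2}).
\end{equation}
Then, for every $\zeta_n=o_P(\nu^{-1/2})$,
\[
P\{\sL^\circ+\zeta_n>\sC+\Lambda\}\le\alpha+\omega_n+o(1).
\]
\end{lemma}

\noindent\textbf{Proof:} Let $\tilde q_i=w_i\tilde Y_i+(\E\kappa)^\top\phi_i$, $\tau_i=\E\tilde q_i$ and $x_i=\tilde q_i-\tau_i$. Then $\bar\tau=\sC$, and
\begin{equation}\label{expand}
\bar q=\sC+\bar x+R+(\kappa-\E\kappa)^\top\bar\phi .
\end{equation}
Each $x_i$ is a function of $(Z_j,U_j)_{j\in\Nb(i)}$, so the $x_i$'s have $K$ as a dependency graph. Also $\E|x_i|^r\le Cd^rp^{1-r}$ for $r=2,3,4$. Let $\Sigma$ be the covariance matrix of $x$. Then $\|\Sigma\|\le Cd^4/p$, and
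\[
v_n:=\Var(\sqrt\nu\,\bar x)=\frac pn\mathbf 1^\top\Sigma\mathbf 1\le Cd^4 .
\]

Write the last term in (\ref{hyp}) as $\delta_n^2\nu^{-1/2}$, where $0<\delta_n\to0$, and let
\[
\mathcal B=\{R>\Lambda/2+\delta_n\nu^{-1/2}\}.
\]
Since $\E R=0$, we have $\E R_+=\E|R|/2$. Markov's inequality gives $P(\mathcal B)\le\omega_n+\delta_n/2$. It remains to show that the event in the lemma occurs outside $\mathcal B$ with probability at most $\alpha+o(1)$. Passing to subsequences, we may assume that one of the following two cases holds for all $n$.

\emph{Case 1: $\Lambda>\nu^{-1/4}$.} The terms $\bar x$, $(\kappa-\E\kappa)^\top\bar\phi$, $\zeta_n$ and $\delta_n\nu^{-1/2}$ are all $O_P(d^2\nu^{-1/2})=o_P(\Lambda)$. Since $\sL^\circ\le\bar q$, outside $\mathcal B$ we have $\sL^\circ+\zeta_n\le\sC+\Lambda/2+o_P(\Lambda)$. The probability in question tends to zero.

\emph{Case 2: $\Lambda\le\nu^{-1/4}$.} Let $\tilde\kappa$ be $\kappa$ with $\tilde Y_i$ in place of $Y_i$. Then $\E\tilde\kappa=\E\kappa$, and $\E\|\kappa-\tilde\kappa\|\le Cd\Lambda$ by Lemma \ref{l:local}. By local dependence, $\E\|\tilde\kappa-\E\kappa\|^2\le Cd^4/n$. So $\kappa-\E\kappa=O_P(\nu^{-1/4+o(1)})$, and the last term of (\ref{expand}) is $o_P(\nu^{-1/2})$. Combining this rate with (\ref{lip}) and the first part of (\ref{hyp}) gives
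\[
\sqrt p\,|\sigma(q)-\sigma(\tilde q)|=o_P(1).
\]

We next show that $p\,\sigma(\tilde q)^2\ge v_n-o_P(1)$. Completing the square,
\[
\tilde q^\top B\tilde q\ge x^\top Bx-\frac{(\tau^\top Bx)^2}{\tau^\top B\tau},
\]
where the ratio is read as zero if $B\tau=0$. The ratio has mean at most $\|B\|\|\Sigma\|$. The matrix $B-K_+$ has bounded rank and norm at most $2\|K\|$. Moreover, $K_+-K$ is positive semidefinite, and $\Sigma$ vanishes wherever $K$ does. Hence
\[
\E[x^\top Bx]=\mathrm{tr}(B\Sigma)\ge\mathrm{tr}(K\Sigma)-C\|K\|\|\Sigma\|=\mathbf 1^\top\Sigma\mathbf 1-C\|K\|\|\Sigma\|.
\]
Finally,
\[
\Var(x^\top Bx)=2\,\mathrm{tr}(B\Sigma B\Sigma)+\sum_{i,j,k,l}B_{ij}B_{kl}\,\mathrm{cum}(x_i,x_j,x_k,x_l).
\]
A fourth cumulant vanishes unless its indices form a connected set in the dependency graph. There are at most $Cnd^6$ such quadruples, and each cumulant is at most $Cd^4p^{-3}$ in absolute value. Thus $\Var(p\,x^\top Bx/n)\le Cd^{14}/\nu\to0$. This proves the claim.

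Outside $\mathcal B$, the event in the lemma therefore implies that
\begin{equation}\label{last}
\sqrt\nu\,\bar x>z_{1-\alpha}\max\{\sqrt{v_n},\eta\}-o_P(1).
\end{equation}
Passing to a further subsequence, either $v_n\to0$ or $v_n$ is bounded away from zero. In the first case, (\ref{last}) has vanishing probability.

In the second case we use the following bound (Ross, 2011, Section 3.2). If mean-zero variables $x_i$ have dependency neighborhoods of size at most $\Delta$, and $s^2=\Var(\sum_ix_i)$, then the Wasserstein distance between $\sum_ix_i/s$ and $N(0,1)$ is at most
\[
\frac{\Delta^2}{s^3}\sum_i\E|x_i|^3+\frac{C\Delta^{3/2}}{s^2}\Big(\sum_i\E x_i^4\Big)^{1/2}.
\]
With $\Delta=(d+1)^2$ and $s^2=nv_n/p$, this is $O(d^7/\sqrt\nu)=o(1)$. So (\ref{last}) has probability at most $\alpha+o(1)$. $\blacksquare$\medskip

\noindent\textbf{Proof of Theorem \ref{thm:valid}:} The first part of (\ref{hyp}) follows from Lemma \ref{l:local}. In (i) we may assume that $d\le\log(1/h)$, since otherwise the claim is trivial with $C\ge1$. Then $d\le\log n$ and $d^4h^{1/4}\to0$. Theorem \ref{thm:noise} gives the second part of (\ref{hyp}) with $\omega_n=Cd/\log(1/h)+o(1)$. In (ii) it gives the same with $\omega_n=o(1)$. Apply Lemma \ref{l:main} with $\zeta_n=\sL-\sL^\circ$, using Lemma \ref{l:mle} and (\ref{decomp}). $\blacksquare$\medskip

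\noindent\textbf{Proof of Theorem \ref{thm:hubs}:} Let $s=2\log n/k_n$. After $t$ inspections, let $H_t$ be the set of people inspected, let $\mathcal G_t$ be the information gained, and put
\[
V_t=n^{-1/2}+\sum_{j\notin H_t}\E[\lambda_j^*\mid\mathcal G_t].
\]
The rule stops if $t=k_n$, or if $\E[\lambda_j^*\mid\mathcal G_t]\le sV_t$ for all $j\notin H_t$. Otherwise it inspects a person $j\notin H_t$ who maximizes $\E[\lambda_j^*\mid\mathcal G_t]$.

Whenever the rule continues, $\E[V_{t+1}\mid\mathcal G_t]\le(1-s)V_t$. Since $V_0\le n$ and $V_t\ge n^{-1/2}$, the probability that it makes $k_n$ inspections is at most $n^{3/2}(1-s)^{k_n}\le n^{-1/2}$.

Fix an outcome of the rule with fewer than $k_n$ inspections, and let $H$ be the inspected set. Define a new diffusion by overwriting the arguments $z_j$, $j\in H$, of each $y_i$ with the observed values. It satisfies Assumption \ref{a:mon}, and its ADM is at most $\ADM_{\mathcal G}$. Its missed influences are zero on $H$ and $\E[\lambda_j^*\mid\mathcal G]$ elsewhere. By the stopping condition, its index $h$ is at most $\max\{s,n^{-1/2}\}=s$.

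Let $Z'$ equal $Z$ outside $H$, with fresh independent draws on $H$. Given $\mathcal G$, the pair $(Z',Y)$ is distributed as the data from the new diffusion. Replacing $Z$ by $Z'$ changes at most $(d+1)k_n$ entries of $q$ by at most $Cd$ each, and the others by at most $Cdk_n/n$. By (\ref{lip}), it changes $\sL^\circ$ by at most $Cd^3n^{-2/3}$. By Lemma \ref{l:mle}, $|\sL-\sL^\circ|\le n^{-2/3}$ with probability tending to one.

Apply Theorem \ref{thm:noise} and Lemma \ref{l:main} to the new diffusion, with $\zeta_n=(Cd^3+1)n^{-2/3}$. Since $d=o(\log(1/s))$, the conditional probability of the event in Lemma \ref{l:main} is at most $\alpha+o(1)$. This is uniform over the outcomes of the rule, because we may choose the worst outcome for each $n$. Averaging over the outcomes completes the proof. $\blacksquare$\medskip

\noindent\textbf{Proof of Theorem \ref{thm:few}:} We may assume that $dp\le1$. It suffices to verify (\ref{hyp}) with $\omega_n=4dp+o(1)$.

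Let $k$ be far from $i$. By submodularity, fixing a coordinate $j\in\Nb(i)$ at either value gives a value of $D_kY_i$ no larger than fixing it at zero. Since $P\{Z_j=0\}\ge1/2$, fixing one such coordinate multiplies $\E[D_kY_i]$ by at most 2, and fixing two multiplies it by at most 4. Let $e_i^\circ$ denote $e_i$ with at most two coordinates in $\Nb(i)$ fixed at any values. Using $0\le D_kY_i\le1$, and then the Efron--Stein inequality in the far coordinates, we obtain
\begin{equation}\label{fix}
\sum_{k\notin\Nb(i)}\E(D_ke_i^\circ)^2\le4\theta_i,\qquad \E(e_i^\circ)^2\le4p\theta_i .
\end{equation}
As $\E[\psi_j^2]\le2/(cp)$, it follows that $\E[w_i^2e_i^2]\le8d^2\theta_i/c$. This gives the first part of (\ref{hyp}).

For $j\in N(i)$, let $e_{ij}=(1-\mu_j)e_i|_{z_j=1}+\mu_je_i|_{z_j=0}$. Checking the two values of $Z_j$ shows that $\psi_je_i=D_je_i+\psi_je_{ij}$. Therefore
\[
nR=\sum_i\sum_{j\in N(i)}D_je_i+\sum_j\psi_ju_j,\qquad u_j=\sum_{i:\,j\in N(i)}e_{ij}.
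\]

Consider the first sum, and let $G_i=\sum_{j\in N(i)}D_jY_i$. Its $i$-th term equals $G_i-\E[G_i\mid(Z_j)_{j\in\Nb(i)}]$. Resampling the far coordinates one at a time bounds the mean absolute value of this term by $2p\sum_{k\notin\Nb(i)}\E|D_kG_i|$. By monotonicity and submodularity, $|D_kD_jY_i|\le D_kY_i|_{z_j=0}$, which has mean at most $2\E[D_kY_i]$. Hence the first sum has mean absolute value at most $4dp\,n\Lambda$.

In the second sum, $u_j$ does not depend on $Z_j$. Using $\E[\psi_jg]=\E[D_jg]$ twice,
\[
\E\Big(\sum_j\psi_ju_j\Big)^2=\sum_j\E[\psi_j^2]\E[u_j^2]+\sum_{j\ne k}\E[D_ku_j\,D_ju_k].
\]
By (\ref{fix}), the first term is at most $8d^2n\Lambda/c$. The second is at most $\sum_{j\ne k}\E(D_ku_j)^2$. By (\ref{fix}) again, the far $k$'s contribute at most $4\theta_i$ to $\sum_k\E(D_ke_{ij})^2$, and each of the at most $d$ other $k$'s contributes at most $16p\theta_i$. So the second term is at most $d^2(4+16dp)n\Lambda$.

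We conclude that
\[
\E|R|\le4dp\Lambda+Cd\sqrt{\Lambda/n}\le4dp\Lambda+Cdn^{-1/4}(\Lambda+n^{-1/2}).
\]
Lemma \ref{l:main} now applies. $\blacksquare$\medskip

\noindent\textbf{Proof of Theorem \ref{thm:sharp}:} For (i) and (ii), let $\mu_j=p$, and let $r$ and $b$ be positive integers chosen below. Form $\lfloor n/(4r)\rfloor$ groups, each with $r$ leaders and $r$ followers. In the observed graph, a follower's in-neighbors are the leaders of her group, and there are no other links. Let $n_F$ be the number of followers.

From the remaining people, who number at least $n/2$, form
\[
M=\Big\lfloor\frac{r}{2(r+b)p^b}\Big\rfloor
\]
disjoint tribes of size $b$. Let $T$ indicate that some tribe consists entirely of seeds.

Under $P_0$, a follower who is not a seed switches if and only if all her leaders are seeds. Under $P_1$, she switches if and only if, in addition, $T=1$. No one else switches after time 0. Then
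\[
\ADM_0=\frac{n_F}n(1-p)\,rp^{r-1}.
\]
Since $\E T\le Mp^b$ and $\sum_k\E[D_kT]\le Mbp^{b-1}$,
\[
\ADM_1\le\ADM_0\cdot Mp^b\,\frac{r+b}r\le\frac{\ADM_0}2 .
\]
Under $P_1$, only the $Mb$ tribe members have missed influence, and they share it equally. So $h\le\max\{1/(Mb),n^{-1/2}\}$. The two diffusions produce the same data when $T=1$. Hence
\[
P_1\{\ADM_1<\sL'\}\ge\E T-P_0\{\sL'\le\ADM_0/2\}\ge1-e^{-Mp^b}-o(1).
\]

For (i), take $r=\min\{d_n,\lfloor\frac14\log_2n\rfloor\}$ and $b=\lceil\log_2(1/h_n)\rceil+3$. Then $M\ge1$, so that $M2^{-b}\ge r/(4(r+b))$ and $Mb\ge2^b/8\ge1/h_n$. Also $Mb=O(\sqrt n\log n)$, so the tribes fit in the population. As $n_F/n\to1/4$, we have $\ADM_0\ge n^{-1/4}/5$ for large $n$. Since $M2^{-b}\le1/2$,
\[
1-e^{-M2^{-b}}\ge\frac r{8(r+b)}.
\]
Finally, $b\le5\log_2(1/h_n)$ and $b\le\frac12\log_2n+4$. So $r/(r+b)$ is at least an absolute constant times $\min\{1,d_n/\log(1/h_n)\}$.

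For (ii), take $r=b=1$. Then $M=\lfloor1/(4p)\rfloor\to\infty$, $M=o(n)$, and $1-e^{-Mp}\to1-e^{-1/4}>1/5$.

For (iii), let everyone switch if the seeds form a strict majority, and let no non-seed switch otherwise. Then $Y=Z$ with probability at least $1/2$. The mean $\E[D_jY_i]$ is the same for all $i\ne j$ and is of exact order $n^{-1/2}$, so the ADM is of exact order $\sqrt n$. Since $d\le n/2$, the $\lambda_j$'s are within a constant factor of each other. Hence $h=n^{-1/2}$ for large $n$. $\blacksquare$

\end{document}
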